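\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sY}{\mathsf{Y}}
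\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Nontrivial type in $\tilde A_2$-buildings]{Nontrivial type, admissibility and twisted Fourier transforms in $\tilde A_2$-buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of L\'ecureux, de la Salle and Witzel that the estimate behind strong property (T) for $\tilde A_2$-lattices holds in every $\tilde A_2$-building for every Banach space of nontrivial type. For each prime power $q$ we construct a space of nontrivial type and a building of order $q$, with Desarguesian links, for which the exponential decay predicted by the conjecture fails. In fact no rate of decay is valid. Lafforgue's estimate for Bruhat--Tits buildings is therefore not a consequence of the building axioms. The proof produces fast Fourier transforms with non-commuting twiddle factors that factor through a space of nontrivial type, uniformly in their length.
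\end{abstract}

\maketitle

\section*{Introduction}

Strong property (T) is a version of Kazhdan's property (T) for representations whose norm may grow at a small exponential rate. Lafforgue established it for $\SL_3$ over a local field in \cite{La08}. Over a non-Archimedean field he went on to show that Hilbert spaces can be replaced by arbitrary Banach spaces of nontrivial type, and he obtained expanders that embed coarsely in none of these spaces \cite{La09}. The same class of spaces is now known to work for all higher rank simple groups over non-Archimedean local fields \cite{Liao}, for their lattices \cite{dlS}, and for $\SL_3(\R)$ \cite{Yao}.

L\'ecureux, de la Salle and Witzel \cite{LSW} discovered that no ambient algebraic group is needed: undistorted lattices on arbitrary $\tilde A_2$-buildings have strong property (T). The Banach space enters their proof through a single inequality. Given a vertex $o$, let $T_{o,s}$ be the operator that averages a function on the lines at infinity over those lines which, seen from $o$, are incident with a given point up to level exactly $s$. A Banach space $E$ is \emph{admissible} for the building if the norm $\norm{T_{o,s}-T_{o,s+1}}_E$ on $E$-valued $L^2$-functions decays exponentially in $s$, see Definition~\ref{def:admissible}. It is shown in \cite[\S5.4]{LSW} that admissible spaces have nontrivial type, and that spaces sufficiently close to a Hilbert space in terms of type and cotype, or of interpolation, are admissible. Conjecture~5.13 of that article states that every space of nontrivial type is admissible. It holds for Bruhat--Tits buildings by \cite{La09}, and it would extend Lafforgue's theorem in full to all undistorted $\tilde A_2$-lattices.

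We show that the conjecture is false.

\begin{maintheorem}
For every prime power $q$ there are a Banach space $E$ of nontrivial type and a constant $c>0$ with the following properties.
\begin{enumerate}
\item For every $s\ge1$ there are an $\tilde A_2$-building of order $q$ and a vertex $o$ such that $\norm{T_{o,s}-T_{o,s+1}}_E\ge c$.
\item For every sequence $\eps_s\to0$ there are an $\tilde A_2$-building of order $q$ and a vertex $o$ such that $\norm{T_{o,s}-T_{o,s+1}}_E\ge\eps_s$ for infinitely many $s$.
\end{enumerate}
All vertex links in these buildings are Desarguesian.
\end{maintheorem}

For comparison, these norms are at most $2$ for every Banach space, and they are $O(q^{-s/2})$ for a Hilbert space. Taking $\eps_s=1/s$ we get:

\begin{introcorollary}
Conjecture~5.13 of \cite{LSW} fails for every prime power order $q$. The class of admissible spaces depends on the building, even among buildings that have the same links as the Bruhat--Tits building of $\SL_3(\F_q(\!(\pi)\!))$.
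\end{introcorollary}

We do not produce lattices on our buildings. Whether every undistorted $\tilde A_2$-lattice has strong property (T) for all spaces of nontrivial type is not decided here. The main theorem says that this cannot be obtained from \cite{LSW} by an estimate valid in all buildings.

\medskip

The geometric statement comes from an analytic one. The incidence relation at level $s$ in an $\tilde A_2$-building has the structure of a fast Fourier transform with $s$ layers, whose twiddle factors are permutations. We call such an operator a \emph{twisted Fourier transform}, see \S\ref{sec:twisted}. For $\SL_3$ over a local field the permutations commute. Lafforgue diagonalizes them and applies Bourgain's Hausdorff--Young inequality \cite{Bou}. His argument shows that factoring the transform through a given space of nontrivial type costs a constant exponential in $s$. Without commutativity this cost can disappear entirely.

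\begin{introtheorem}\label{thm:B}
For every prime power $q$ there are twisted Fourier transforms $\ell^1(\F_q^s;H)\to\ell^\infty(\F_q^s;H)$ of every length $s$ that factor through one Banach space of nontrivial type, with a constant independent of $s$.
\end{introtheorem}

The proof has three parts. First, we choose the twiddle factors at random, separately at each scale, so that the permutations obtained by going around small cycles of the transform have no approximate common eigenvectors. This uses random lifts of graphs \cite{AL} and the method of Bilu and Linial \cite{BL}. The estimate can only be proved for cycles of comparable size, but it has two dual forms, and together they suffice.

Second, we deduce a decomposition theorem. For any input, the large outputs of the transform are explained by boundedly many pieces of the input, each of which behaves like a single vector on boundedly many intervals of outputs.

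Third, we build the Banach space. Its model is the non-reflexive space of nontrivial type that Pisier and Xu \cite{PX} obtained by interpolation from the functions of bounded variation, following the first examples by James \cite{James}. From their work we take the idea that a random sum of step functions is small except on a few steps, which can be removed at low cost. Here the step functions depend on a second variable in a non-constant way. The new step is to remove the resulting resonances at all scales while adding only few steps. The buildings themselves are obtained from Ronan's construction \cite{Ronan}.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:outline} defines twisted Fourier transforms and reduces the main theorem to Theorem~\ref{thm:factor} and Proposition~\ref{prop:building}. The proposition is proved in Section~\ref{sec:building}. Sections~\ref{sec:random}, \ref{sec:resonance} and~\ref{sec:space} carry out the three parts above and prove Theorem~\ref{thm:factor}, the precise form of Theorem~\ref{thm:B}.

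\section{Buildings and Banach spaces}\label{sec:prelim}

Throughout, $q$ is a prime power and $\F=\F_q$. All constants may depend on $q$, but never on $s$.

\subsection{Hjelmslev planes and admissibility}

We follow \cite[\S\S1, 4, 5]{LSW}. An \emph{$\tilde A_2$-building of order $q$} is a simply connected simplicial $2$-complex with a $3$-coloring of the vertices, in which every link is the incidence graph of a projective plane of order $q$. With equilateral triangles it is a CAT(0) space. Fix a vertex $o$. The geodesic rays from $o$ that run along edges are of two types. They form the sets $\cP$ of \emph{points} and $\cL$ of \emph{lines} at infinity. The vertices at distance $s$ on these rays are written $p_s$ and $\ell_s$, and are the points and lines \emph{of level $s$}. We write $p\sim_s\ell$, or $p_s\sim\ell_s$, if $o,p_s,\ell_s$ span a flat equilateral triangle. We put $(p,\ell)_o=\sup\{s\mid p\sim_s\ell\}$.

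\begin{lemma}[{\cite[Lemma 4.5]{LSW}}]\label{lem:count}
Let $1\le t\le s$ and $p\in\cP$. A line of level $t$ extends to $q^{2(s-t)}$ lines of level $s$. Exactly $q^{s-t}$ of them are incident with $p_s$ if it is incident with $p_t$, and none is otherwise. In particular, $p_s$ is incident with $(q+1)q^{s-1}$ lines of level $s$.
\end{lemma}

We give $\cP$ and $\cL$ the probability measures that are uniform at each level, and set
\[
T_{o,s}f(p)=\E\big[f(\ell)\bigm|(p,\ell)_o=s\big].
\]
The norm of an operator from $L^2(\cL;E)$ to $L^2(\cP;E)$ is denoted by $\norm{\cdot}_E$.

\begin{definition}[{\cite[\S5.4]{LSW}}]\label{def:admissible}
A Banach space $E$ is \emph{admissible} for a building if there are $L,\theta>0$ such that $\norm{T_{o,s}-T_{o,s+1}}_E\le Le^{-\theta s}$ for all $o$ and $s$, and the same holds with points and lines exchanged.
\end{definition}

\subsection{Random signs}

Let $\eps_1,\eps_2,\dots$ be independent uniform signs. A Banach space has trivial type if and only if it contains the spaces $\ell^1_N$ almost isometrically \cite{MP}. So $E$ has nontrivial type as soon as, for one $N$,
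\begin{equation}\label{eq:type}
\E\Big\lVert\sum_{i=1}^N\eps_ic_i\Big\rVert^2\le\frac N4\sum_{i=1}^N\norm{c_i}^2\qquad\text{for all }c_1,\dots,c_N\in E.
\end{equation}
This inequality passes to $\ell^2$-direct sums. We also use Hoeffding's inequality for vectors $z_i$ in a Hilbert space \cite{Pinelis}:
\begin{equation}\label{eq:hoeffding}
\proba\Big(\Big\lvert\sum_i\eps_iz_i\Big\rvert\ge t\Big)\le2\exp\Big(-\frac{t^2}{2\sum_i\abs{z_i}^2}\Big).
\end{equation}

\section{Outline of proof}\label{sec:outline}

\subsection{Twisted Fourier transforms}\label{sec:twisted}

Fix $s\ge1$ and three copies $\sS,\sA,\sY$ of $\F^s$. Their elements $x$, $a$, $y$ are called \emph{slopes}, \emph{abscissas} and \emph{ordinates}. We call the indices of $x$ and $a$ \emph{times}, and the indices of $y$ \emph{depths}. Notation such as $x_{\ge k}$ refers to the corresponding string of digits.

\begin{definition}
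A \emph{twist} of length $s$ is a family of $\F$-valued functions $\phi_{k,d}(x_{\ge k},a_{\le k-d},y_{>d})$, for $1\le d\le k\le s$. Its \emph{step} at time $k$ is the permutation $\Phi^k_{x,a}$ of $\sY$ that fixes the digits of depth $d>k$ and, for $d\le k$, replaces $y_d$ by
\begin{equation}\label{eq:step}
y_d+x_ka_{k-d+1}+\phi_{k,d}(x_{\ge k},a_{\le k-d},y_{>d}).
\end{equation}
We put $\Phi_{x,a}=\Phi^s_{x,a}\circ\dots\circ\Phi^1_{x,a}$.
\end{definition}

One should think of $(x,y)$ as a line, which passes through the point $(a,b)$ when $b=\Phi_{x,a}(y)$. The \emph{truncation} of a twist is the twist $(\phi_{k+1,d+1})_{k,d}$ of length $s-1$, in the variables $x_{\ge2}$, $a_{\le s-1}$, $y_{\ge2}$. Its step at time $k$ is the action of $\Phi^{k+1}$ on the digits of depth at least $2$.

For $0\le k\le s$, let $\cI_k$ be the partition of $\sS$ according to $x_{>k}$, and let $\cJ_k$ be the partition of $\sA$ according to $a_{\le k}$. Their members are called \emph{cells}. As $k$ grows, $\cI_k$ gets coarser and $\cJ_k$ gets finer. We order $\sS$ and $\sA$ lexicographically, in such a way that all cells are intervals.

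\begin{lemma}\label{lem:basic}
Every twist has the following properties.
\begin{enumerate}
\item If $x,x'$ lie in one cell of $\cI_k$, then $a\mapsto\Phi_{x',a}^{-1}\Phi_{x,a}$ is constant on each cell of $\cJ_k$.
\item Let $k_1$ be the last time at which $x,x'$ differ, let $k_0\le k_1$ be the first time at which $a,a'$ differ, and put $e=k_1-k_0+1$. There are no $y,y'$ such that the two equations $\Phi_{x,a}(y)=\Phi_{x',a}(y')$ and $\Phi_{x,a'}(y)=\Phi_{x',a'}(y')$ hold at all depths $\ge e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The step at time $k$ depends only on $x_{\ge k}$ and $a_{\le k}$, which gives (1). For (2), note that every step induces a permutation of the digits of depth $\ge e$. The steps after time $k_1$ are the same for $x$ and $x'$, so we may omit them. The steps before time $k_1$ act on these digits in the same way for $a$ and $a'$. Subtracting the two equations at depth $e$ now gives $(x_{k_1}-x'_{k_1})(a_{k_0}-a'_{k_0})=0$, which is false.
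\end{proof}

Fix a nontrivial additive character $\chi$ of $\F$, and let $e_1\in\sY$ be the first basis vector. All steps commute with the translations by $\F e_1$. Hence $U_{x,a}v=v\circ\Phi_{x,a}^{-1}$ defines a unitary operator on
\[
H=\{v\in\ell^2(\sY)\mid v(y+\eta e_1)=\chi(\eta)v(y)\text{ for all }y,\eta\}.
\]
The \emph{twisted Fourier transform} is the operator $\ell^1(\sS;H)\to\ell^\infty(\sA;H)$ with matrix $(U_{x,a})$.

\subsection{The Bruhat--Tits case}

Suppose that the twist is zero. Identify $x$, $a$, $y$ with $\sum x_k\pi^{s-k}$, $\sum a_k\pi^{k-1}$, $\sum y_d\pi^{s-d}$ in $\F[\pi]/(\pi^s)$. Then $\Phi_{x,a}(y)=y+xa$. The characters of $\sY$ are common eigenvectors of the $U_{x,a}$, and each of them gives an ordinary Fourier matrix. This is incompatible with nontrivial type, which is the mechanism of \cite{La09}. Our twists are designed to destroy all such eigenvectors, even approximate ones.

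\subsection{Strategy of the proof}

The main theorem follows from the next two statements.

\begin{theorem}\label{thm:factor}
There are $N$ and $C$ such that for every $s$ there exist a twist of length $s$, a Banach space $E_s$ satisfying \eqref{eq:type}, and linear maps $\iota_x\colon H\to E_s$ and $\rho_a\colon E_s\to H$ with
\[
\rho_a\iota_x=U_{x,a},\qquad\norm{\iota_x}\le1,\qquad\norm{\rho_a}\le C\qquad(x\in\sS,\ a\in\sA).
\]
\end{theorem}

Theorem~\ref{thm:B} follows by taking $E=(\bigoplus_sE_s)_{\ell^2}$.

\begin{proposition}\label{prop:building}
Let a twist of each length be given, each one the truncation of the next. There are an $\tilde A_2$-building of order $q$ with Desarguesian links and a vertex $o$ with the following property. Let $s\ge2$, let $E$ be a Banach space, and let $f\colon\sS\times\sY\to E$ satisfy, for all $x,y,a,b$,
\begin{equation}\label{eq:f}
\begin{gathered}
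\norm{f(x,y)}\le1,\qquad\sum_{\eta\in\F}f(x,y+\eta e_1)=0,\\
\Big\lVert q^{-s}\sum_{x\in\sS}f\big(x,\Phi_{x,a}^{-1}(b)\big)\Big\rVert\ge c.
\end{gathered}
\end{equation}
Then $\norm{T_{o,s-1}-T_{o,s}}_E\ge c/2$.
\end{proposition}

\begin{proof}[Proof of the main theorem]
Let $E=(\bigoplus_sE_s)_{\ell^2}$. It has nontrivial type. Consider the unit vectors $v_y=q^{-1/2}\sum_\eta\chi(\eta)\delta_{y+\eta e_1}$ of $H$. They satisfy $\sum_\eta v_{y+\eta e_1}=0$ and $U_{x,a}v_y=v_{\Phi_{x,a}(y)}$. Put $f_s(x,y)=\iota_xv_y$. The map $\rho_a$ sends every term of the last sum in \eqref{eq:f} to $v_b$. So $f_s$ satisfies \eqref{eq:f} with $c=1/C$. Every twist is the truncation of a longer one, and (1) follows from Proposition~\ref{prop:building}.

For (2), let $\phi$ be any twist, of length $s_0$, and let $\phi'$ be the twist of length $s$ from Theorem~\ref{thm:factor}. Define a twist $\phi''$ of length $s_0+s$ by
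\[
\phi''_{k,d}=\begin{cases}\phi_{k-s,d-s}&\text{if }d>s,\\ \phi'_{k,d}&\text{if }k\le s,\\ 0&\text{otherwise,}\end{cases}
\]
where $\phi'_{k,d}$ only reads digits of index at most $s$. Truncating $s$ times gives back $\phi$. Let $f(x,y)=f_s(x_{\le s},y_{\le s})$ if $x_{>s}=0$, and $f(x,y)=0$ otherwise. The first $s$ steps of $\phi''$ are those of $\phi'$, and the later steps do not depend on $x_{\le s}$. So $f$ satisfies \eqref{eq:f} with $c=q^{-s_0}/C$. For $s$ large enough, $c/2\ge\eps_{s_0+s-1}$. Repeating this construction indefinitely and applying Proposition~\ref{prop:building} proves (2).
\end{proof}

\section{Buildings with prescribed Hjelmslev planes}\label{sec:building}

In this section we prove Proposition~\ref{prop:building}. Let $\Pi$ be the incidence graph of the projective plane over $\F$. It has girth $6$. A \emph{star} is a vertex of $\Pi$ together with its $q+1$ edges. A \emph{double star} is an edge of $\Pi$ together with the $2q$ edges that meet it.

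\subsection{Ronan's construction}

We recall the construction of \cite{Ronan} in the form that we need. It produces finite, simply connected, $3$-colored complexes $B_1\subset B_2\subset\cdots$ with subgraphs $S_n\subset B_n$. The link of a vertex outside $S_n$ is isomorphic to $\Pi$. The link of a vertex $v\in S_n$ is a star ($v$ is \emph{singular}) or a double star ($v$ is \emph{regular}), and its leaves are the neighbors of $v$ in $S_n$.

Start with the cone $B_1$ over $S_1=\Pi$, with apex $o$. Given $B_n$, choose a set $T(e)$ of $q$ new vertices for each edge $e$ of $S_n$. For each $v\in S_n$, embed the link of $v$ in a copy $L_v$ of $\Pi$. A leaf $u$ has $q$ further neighbors in $L_v$, and we identify them with $T(uv)$ by an arbitrary bijection. These sets are disjoint because of the girth. If $v$ is regular, this accounts for all of $L_v$. If $v$ is singular, the $q^2$ vertices opposite the center of the star remain, and we add them as new vertices. Let $B_{n+1}$ be the union of $B_n$ and the cones $v*L_v$. Let $S_{n+1}$ be the graph induced on the new vertices.

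The link of $v\in S_n$ is now $L_v$. The link of a vertex of $T(uv)$ is a double star around the edge $uv$, with $q$ leaves from $L_u$ and $q$ leaves from $L_v$. The links of the other new vertices are stars. The coloring extends. Each edge of $S_{n+1}$ lies in exactly one triangle. After collapsing these triangles, each new vertex is attached to $B_n$ by one edge or by one triangle. So $B_{n+1}$ collapses onto $B_n$ and is simply connected. Whatever the choices, $\bigcup_nB_n$ is an $\tilde A_2$-building of order $q$ with Desarguesian links.

\subsection{Prescribing the twist}

To the twist of length $n$ we associate a directed graph $\cN_n$ with layers $0,\dots,n$. The vertices of layer $k$ are the triples $(a_{\le k},x_{>k},y)$. The edges are
\[
(a_{\le k-1},x_{\ge k},y)\longrightarrow\big(a_{\le k},x_{>k},\Phi^k_{x,a}(y)\big).
\]
There is a directed path from $(x,y)$ in layer $0$ to $(a,b)$ in layer $n$ if and only if $b=\Phi_{x,a}(y)$.

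We make the choices so that $\cN_n$ is a subgraph of $S_n$, as follows. The vertices of layers $0$ and $n$ are singular. All other vertices of $\cN_n$ are regular, and their predecessors and successors are the two groups of $q$ leaves of the double star. For $n=1$ this is possible, because $\cN_1$ is the incidence graph of the non-vertical lines and the points of the affine plane $\F^2$.

Suppose that it holds for $n$. Let $(a_{\le k},x_{>k},y)$ be a vertex of $\cN_{n+1}$ with $1\le k\le n$. Forgetting $y_1$ gives exactly the data of an edge $e$ of $\cN_n$ from layer $k-1$ to layer $k$. We take the $q$ vertices that give $e$ as the set $T(e)$.

Consider an edge of $\cN_{n+1}$ with tail $(a_{\le k},x_{>k},y)$ and head $(a_{\le k+1},x_{>k+1},y')$. Define its \emph{apex} to be the vertex $v=(a_{\le k},x_{>k+1},y'_{\ge2})$ in layer $k$ of $\cN_n$. For fixed $v$, the tails are parametrized by $(x_{k+1},y_1)$ and the heads by $(a_{k+1},y_1')$. By \eqref{eq:step} they are adjacent when
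\[
y_1'=x_{k+1}a_{k+1}+(y_1+\phi_{k+1,1}),
\]
where $\phi_{k+1,1}$ depends only on $v$ and $x_{k+1}$. So the tails and heads are again the non-vertical lines and the points of $\F^2$. We take $L_v$ to be the projective completion of this plane.

If $k\ge1$, the tails with a given $x_{k+1}$ form the set $T(e)$ of an edge $e$ entering $v$. We identify the other end of $e$ with the point at infinity of slope $x_{k+1}$. If $k<n$, the heads with a given $a_{k+1}$ form the set $T(e)$ of an edge $e$ leaving $v$. We identify the other end of $e$ with the vertical line over $a_{k+1}$. If $v$ is regular, this embeds its link as the double star around the vertical point at infinity and the line at infinity. If $k=0$, we embed the link as the star around the vertical point at infinity. The line at infinity is then the one leaf outside $\cN_n$, and the tails are the $q^2$ new singular vertices. The case $k=n$ is dual. All other choices are arbitrary. The description of the new links in the previous subsection shows that $\cN_{n+1}\subset S_{n+1}$ has the required form.

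\begin{proof}[Proof of Proposition~\ref{prop:building}]
Take a directed path in $\cN_s$ from $(x,y)$ to $(a,b)$. The apices of its edges form a directed path in $\cN_{s-1}$. By induction we get an injective simplicial map from the tiled equilateral triangle of side $s$ to the building, which sends the corners to $o$, $(x,y)$ and $(a,b)$. In a graph of girth $6$, hexagons and injective paths of length $3$ are isometrically embedded. So this map takes segments to local geodesics. In a CAT(0) space these are geodesics, and the map is an isometric embedding.

Thus, with the right naming of types, layers $0$ and $s$ of $\cN_s$ consist of lines and points of level $s$. We call them \emph{marked}. The marked line $(x,y)$ extends the marked line $(x_{\ge2},y_{\ge2})$ of level $s-1$, and likewise marked points extend marked points. The $q^s$ lines $(x,\Phi_{x,a}^{-1}(b))$ are incident with $(a,b)$. No other marked line is, by Lemma~\ref{lem:count}, because a marked point of level $1$ is incident with only $q$ marked lines of level $1$.

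Define $F$ on $\cL$ by $F(\ell)=f(\ell_s)$ if $\ell_s$ is marked, and $F(\ell)=0$ otherwise. Let $p$ be a point with $p_s=(a,b)$ marked. By Lemma~\ref{lem:count},
\[
T_{o,s}F(p)=\E[F(\ell)\mid p\sim_s\ell]=\frac q{q+1}\,q^{-s}\sum_xf\big(x,\Phi_{x,a}^{-1}(b)\big).
\]
The second condition in \eqref{eq:f} gives $\E[F(\ell)\mid p\sim_{s-1}\ell]=0$. Given $p\sim_{s-1}\ell$, the event $p\sim_s\ell$ has probability $1/q$. Hence $T_{o,s-1}F(p)=-\frac1{q-1}T_{o,s}F(p)$, and $\norm{(T_{o,s}-T_{o,s-1})F(p)}\ge cq/(q+1)$. These points $p$ have measure $q^2/(q^2+q+1)\ge4/7$, and $\norm F_{L^2}\le1$. We conclude because $\frac23\sqrt{4/7}>\frac12$.
\end{proof}

\section{Random twists}\label{sec:random}

We call slopes \emph{$k$-separated} if they lie in distinct cells of $\cI_k$, and abscissas \emph{$k$-separated} if they lie in distinct cells of $\cJ_k$. For $k$-separated pairs we put
\[
d_k(x,x')=\max\{j\mid x_j\ne x'_j\}-k,\qquad d_k(a,a')=k+1-\min\{j\mid a_j\ne a'_j\}.
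\]
On a $k$-separated set these are ultrametrics. The goal of this section is the following estimate.

\begin{proposition}\label{prop:holonomy}
There is $C_1$ such that for every $s$ some twist of length $s$ has the following properties, for all $k$, $m$ and all $\zeta_j\in\C$ with $\abs{\zeta_j}\le1$.
\begin{enumerate}
\item If $x,x'$ are $k$-separated and $a^1,\dots,a^m$ are $k$-separated with mutual distances at most $d_k(x,x')$, then
\[
\Big\lVert\sum_j\zeta_jU_{x',a^j}^{-1}U_{x,a^j}\Big\rVert\le C_1m^{0.99}.
\]
\item If $a,a'$ are $k$-separated and $x^1,\dots,x^m$ are $k$-separated with mutual distances at most $d_k(a,a')$, then
\[
\Big\lVert\sum_j\zeta_jU_{x^j,a'}U_{x^j,a}^{-1}\Big\rVert\le C_1m^{0.99}.
\]
\end{enumerate}
\end{proposition}

\subsection{Random lifts}

The first lemma is a crude variant of the converse to the expander mixing lemma in \cite{BL}.

\begin{lemma}\label{lem:discrete}
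Let $B$ be a complex matrix with entries of modulus at most $1$, supported on the edges of a finite graph of degree at most $m$. If $\norm B>\tau m$ with $0<\tau\le1$, then there are a connected set $S$ of vertices and $u,v\in\{\pm1\}^S$ with $\abs{\gen{Bu,v}}\ge2^{-16}\tau^4m\abs S$.
\end{lemma}

\begin{proof}
Let $\beta$ be the least constant such that $\abs{\gen{Bu,v}}\le\beta\abs S$ for all sets $S$ and all complex $u,v$ supported in $S$ and bounded by $1$. Take unit vectors $u,v$ with $\abs{\gen{Bu,v}}>\tau m$. Put $\rho=\max(\abs u,\abs v)$, so that $\sum\rho^2\le2$. Let $\Lambda=8/\tau$ and $V_j=\{\Lambda^j\le\rho<\Lambda^{j+1}\}$.

The entries between $V_j$ and $V_{j'}$ with $\abs{j-j'}\ge2$ contribute at most $4m/\Lambda=\tau m/2$ in total. A pair with $\abs{j-j'}\le1$ contributes at most
\[
\beta\Lambda^{j+j'+2}(\abs{V_j}+\abs{V_{j'}})\le\beta\Lambda^3\Big(\sum_{V_j}\rho^2+\sum_{V_{j'}}\rho^2\Big).
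\]
Hence $\tau m/2\le12\beta\Lambda^3$. Passing to real and imaginary parts and then to extreme points replaces $u,v$ by sign vectors, at the cost of a factor $4$. Finally we pass to a connected component of $S$.
\end{proof}

Let $Z$ be a finite abelian group. A \emph{random $Z$-lift} of a bipartite graph replaces each vertex $z$ by $\{z\}\times Z$. It replaces each edge by the matching given by a translation of $Z$, and these translations are independent and uniform.

\begin{lemma}\label{lem:lifts}
There is $m_0$ such that the following holds whenever $W=n^2$ is a power of $4$ and $m_0\le m\le q^{12W}$. Let $\Gamma_0$ be a simple $m$-regular bipartite graph with at most $2q^{24W}$ vertices. Let $\Gamma_1,\dots,\Gamma_n$ be successive random $\F^n$-lifts. To each edge $e$ of $\Gamma_n$ attach a unitary matrix $K_e$ of a fixed size at most $q^W$, determined by the lifts, and an independent uniform $\omega_e\in\F$. Let $T$ be the block matrix, indexed by the two sides of $\Gamma_n$, with entries $\chi(\omega_e)K_e$. Then
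\[
\proba(\norm T>2m^{0.99})\le2\exp(-Wm^{1.1}).
\]
\end{lemma}

\begin{proof}
Both $m$ and $W$ are large when $m_0$ is, and we use this without comment. Put $\Delta=m^{0.95}$, $L=Wm^{0.3}$ and $Z=\F^n$. Call a nonempty set $S$ of vertices \emph{dense} if it spans at least $\Delta\abs S$ edges.

\emph{Small dense sets.} We claim that $\Gamma_n$ has a dense set of size less than $L$ with probability at most $\exp(-Wm^{1.1})$. A dense set contains a subset $S_n$ of minimal degree at least $\Delta$. Its projections $S_j\subset\Gamma_j$ also have minimal degree at least $\Delta$. All the graphs are simple, so the sizes $b_j=\abs{S_j}$ satisfy $\Delta\le b_0\le\dots\le b_n<L$. This is impossible unless $W>m^{0.65}$, and then $m<W^2$ and $L<W^2$. In particular $b_{i+1}\le2b_i$ for some $i$ with $n/2\le i<n$.

Fix $i$ and the sizes $b_0,\dots,b_{i+1}$. We bound the expected number of chains $S_0,\dots,S_{i+1}$. Given $\Gamma_j$ and $S_j$, there are at most $(b_j\abs Z)^{b_{j+1}}\le\abs Z^{2b_{j+1}}$ candidates for $S_{j+1}$. For a candidate to qualify, at least $\Delta b_j/2$ of the at most $mb_j/2$ edges inside $S_j$ must have a lift inside it. These events are independent, and each has probability at most $W^4/\abs Z$. So a candidate qualifies with probability at most
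\[
(emW^4/\abs Z)^{\Delta b_j/2}\le\abs Z^{-\Delta b_j/4},
\]
because $\abs Z=q^{\sqrt W}$. Put $\Sigma=b_0+\dots+b_i$, so that $\Sigma\ge nb_0/2$. We have $\sum_{j\le i}2b_{j+1}\le6\Sigma$. There are at most $q^{25Wb_0}\le\abs Z^{50\Sigma}$ choices for $S_0$. The expected number of chains is therefore at most
\[
\abs Z^{(56-\Delta/4)\Sigma}\le\abs Z^{-\Delta\Sigma/8}\le q^{-W\Delta^2/16}.
\]
There are at most $nW^{2n+2}\le q^W$ choices of $i$ and of the sizes. The claim follows.

\emph{Phases.} Now fix lifts with no dense set of size less than $L$. Let $\nu\le2q^{25W}$ be the number of vertices of $\Gamma_n$, and let $B$ be the scalar matrix with entries $\chi(\omega_e)$. If $\norm B>m^{0.99}$, Lemma~\ref{lem:discrete} gives a connected set $S$ and sign vectors with $\abs{\gen{Bu,v}}\ge\Delta\abs S$. Such a set is dense, so its size $b$ is at least $L$. There are at most $\nu(4m^2)^b$ triples $(S,u,v)$ with $\abs S=b$. By Hoeffding's inequality for the real and imaginary parts, each of them qualifies with probability at most $4\exp(-m^{0.9}b/4)$. Hence
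\[
\proba(\norm B>m^{0.99})\le\nu\exp(-Wm^{1.2}/5).
\]
Let $l=\lceil Wm^{1.1}\rceil$, and expand $\tr(TT^*)^l$ over closed walks. The product of the phases along a walk has expectation $0$ or $1$, and the product of the unitaries has trace of modulus at most $q^W$. Therefore
\begin{align*}
\E\norm T^{2l}&\le q^W\,\E\tr(BB^*)^l\\
&\le q^W\nu\big(m^{1.98l}+m^{2l}\nu e^{-Wm^{1.2}/5}\big)\le2q^W\nu m^{1.98l}.
\end{align*}
Markov's inequality gives $\proba(\norm T>2m^{0.99})\le2q^W\nu4^{-l}\le\exp(-Wm^{1.1})$.
\end{proof}

\subsection{Construction of the twist}

A \emph{scale} is a number $W\in\{1,4,16,\dots\}$. We cut the depths in $(W,2W]$ into $\sqrt W$ consecutive \emph{groups} of length $\sqrt W$. A time $k$ is \emph{special} for $W$ if $W$ divides $k$ and $k\ge2W$. Digits with an index outside $[1,s]$ are read as $0$. At a special time $k$, the \emph{label of $(x,a,y)$ beyond depth $d$} is
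\[
\big(k/W\bmod24,\quad x_{[k,k+24W]},\quad a_{[k-24W,k-2W]},\quad y_{(d,24W]}\big).
\]
For each scale $W$ we draw the following \emph{tables}, with all entries independent and uniform.
\begin{itemize}
\item For each group $(d-\sqrt W,d\,]$, a table that assigns a vector of $\F^{\sqrt W}$ to each label beyond depth $d$.
\item A \emph{phase table} that assigns an element of $\F$ to each label beyond depth $W$.
\end{itemize}
At a time $k$ that is special for $W$, we add to the digits of each group the entry of its table, and we add to $y_1$ the entry of the phase table. So $\phi_{k,1}$ is a sum over the scales for which $k$ is special. All remaining $\phi_{k,d}$ are zero. The dependence on $x,a,y$ is the one allowed for a twist.

The labels are short, so that only exponentially many situations occur at each scale, however large $s$ is. This is what makes a union bound possible.

\begin{proof}[Proof of Proposition~\ref{prop:holonomy}]
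It is enough to treat $m\ge m_0$, for a constant $m_0$ that we may enlarge. Let $R=d_k(x,x')$ in case (1) and $R=d_k(a,a')$ in case (2). Then $m\le q^R$, so $R$ is large. Let $W$ be the scale with $3W\le R<12W$.

\emph{Localization.} Put $k_0=\max(1,k+1-R)$, $k_1=\min(s,k+R)$ and $D=k_1-k_0+1$. Then $R\le D\le2R<24W$. All abscissas involved agree before time $k_0$, and all slopes agree after time $k_1$. Let $\Psi=\Phi^{k_1}\circ\dots\circ\Phi^{k_0}$. Up to unitary factors on both sides that do not depend on $j$, the $j$-th operator in the sum is given by the permutation
\[
\pi_j=\Psi_{x',a^j}^{-1}\Psi_{x,a^j}\ \text{ in case (1)},\qquad\pi_j=\Psi_{x^j,a'}\Psi_{x^j,a}^{-1}\ \text{ in case (2)}.
\]
We call the right-hand factor of $\pi_j$ its \emph{first leg} and the other factor its \emph{second leg}. By \eqref{eq:step}, the action of $\Psi$ on the digits of depth greater than $D$ involves only $a_{<k_0}$. So $\pi_j$ acts on these digits independently of $j$. The operator thus splits as a direct sum over their values, and it suffices to bound each summand. On a summand, the $\pi_j$ are permutations of $\F^D$, and the digits of depth greater than $D$ have definite values at each time of each leg.

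Let $\Gamma_0$ be the $m$-regular bipartite graph defined by the action of the $\pi_j$ on the digits of depth in $(2W,D]$. It is simple. Indeed, a double edge would contradict Lemma~\ref{lem:basic}(2), in which $e\ge R+1>2W$ in both cases.

\emph{Counting the summands.} Within the summand, the tables of scales $W'\ge D$ only add a constant to $y_1$ along each leg. This multiplies $\zeta_j$ by a phase, and we ignore it. Apart from that, the $\pi_j$ are determined by the tables and by the following \emph{datum}.
\begin{itemize}
\item The case, the numbers $R$, $m$, $D$, $k-k_0$ and $\min(k_0,2D)$, and the residue of $k_0$ modulo $24W'$ for the largest scale $W'<D$.
\item The digits of the slopes and abscissas at the times within distance $24D$ of $[k_0,k_1]$.
\item For each leg, the digits of depth in $(D,24D]$ at those times in $[k_0,k_1]$ that are special for a scale $W'\in(D/24,D)$. The number of such times is bounded by an absolute constant.
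\end{itemize}
Indeed, labels of scale $W'\le D/24$ do not read depths beyond $D$. For given $R$ and $m$ there are at most $q^{C'Rm}$ data, where $C'$ is an absolute constant.

\emph{The probability for one datum.} Fix a datum and $\zeta\in\{\pm1\}^m$, and let $T$ be the operator that they define for random tables. We bound the probability that $\Gamma_0$ is simple and $\norm T>2m^{0.99}$.

Choose a multiple $k_*$ of $W$, in $[k+2W,k+3W)$ in case (1) and in $(k+1-W,k+1]$ in case (2). It lies in $[k_0,k_1]$ and is special for $W$. The label at time $k_*$ reads $x_{[k_*,k_1]}$ and $a_{[k_0,k_*-2W]}$. By the choice of $k_*$, these digits distinguish all $2m$ legs from one another. The other special times for $W$ in $[k_0,k_1]$ have other residues $k/W\bmod24$.

Condition on all table entries except those of scale $W$ whose label has the residue, slope digits and abscissa digits of a first leg at time $k_*$. This determines $\Gamma_0$, which only involves scales larger than $W$. Now add the groups of $(W,2W]$ one at a time, starting with the deepest. This gives graphs $\Gamma_1,\dots,\Gamma_n$ with $n=\sqrt W$. Along an edge of $\Gamma_i$, the digits of the next group are translated by a vector. Up to sign, this vector is the table entry read by the first leg at time $k_*$, plus terms that are already determined. Distinct edges read distinct entries, because the label determines $j$ and the endpoint of the edge. So $\Gamma_{i+1}$ is a random $\F^n$-lift of $\Gamma_i$.

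In the same way, the phase table of scale $W$ contributes independent uniform phases to the edges of $\Gamma_n$. The rest of the action on the digits of depth at most $W$, together with $\zeta_j$, gives unitaries $K_e$ of size $q^{W-1}$. By Lemma~\ref{lem:lifts}, the probability in question is at most $2\exp(-Rm^{1.1}/12)$.

\emph{Conclusion.} For $m_0$ large,
\[
\sum_{R\ge1}\sum_{m\ge m_0}2^mq^{C'Rm}\cdot2\exp(-Rm^{1.1}/12)<1.
\]
So there are tables for which all summands have norm at most $2m^{0.99}$, for all $m\ge m_0$ and all signs $\zeta_j$. Complex coefficients cost a further factor $2$.
\end{proof}

From now on we fix $s$ and a twist as in Proposition~\ref{prop:holonomy}.

\section{Decomposing resonances}\label{sec:resonance}

\subsection{Grids}

We first combine the two halves of Proposition~\ref{prop:holonomy} to remove the condition on the distances.

\begin{lemma}\label{lem:grid}
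There is $C_2$ with the following property. Let $K\ge2$ and $n=K^2$. Let $P$ be a set of $n$ $k$-separated slopes, $A$ a set of $n$ $k$-separated abscissas, and $v_x,w_a\in H$ unit vectors. Then
\[
\sum_{x\in P}\sum_{a\in A}\abs{\gen{U_{x,a}v_x,w_a}}\le C_2n^2K^{-1/200}.
\]
\end{lemma}

\begin{proof}
Partition $P$ into $P_1,\dots,P_K$, where $P_i$ is a $K$-element subset of $P\setminus(P_1\cup\dots\cup P_{i-1})$ of least diameter $\rho_i$. The $\rho_i$ are nondecreasing. Since $d_k$ is an ultrametric, a point of $P_i\cup\dots\cup P_K$ is at distance less than $\rho_i$ from fewer than $K$ points of this set. Partition $A$ in the same way into sets $A_j$ of diameters $\rho'_j$.

Fix $j$, and let $P'$ be the union of the $P_i$ with $\rho_i\ge\rho_j'$. For suitable phases $\zeta_{x,a}$,
\[
\sum_{a\in A_j}\sum_{x\in P'}\abs{\gen{U_{x,a}v_x,w_a}}\le\sqrt K\Big(\sum_{a\in A_j}\Big\lvert\sum_{x\in P'}\zeta_{x,a}U_{x,a}v_x\Big\rvert^2\Big)^{1/2}.
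\]
Expand the square into pairs $(x,x')$ and sum over $a$ first. There are at most $nK$ pairs at distance less than $\rho'_j$, and each contributes at most $K$. Every other pair contributes at most $C_1K^{0.99}$ by Proposition~\ref{prop:holonomy}(1). So the right-hand side is $O(nK^{0.995})$. Summing over $j$ bounds the contribution of all $P_i\times A_j$ with $\rho_i\ge\rho'_j$ by $O(n^2K^{-0.005})$. The remaining products are treated in the same way, with slopes and abscissas exchanged, using Proposition~\ref{prop:holonomy}(2).
\end{proof}

\subsection{The decomposition}

A \emph{family} is a finite family $\ff=(x_\alpha,v_\alpha)_\alpha$ of elements of $\sS\times H$. The slopes need not be distinct. Its \emph{mass} and its \emph{weak norm} at $a\in\sA$ are
\[
\abs\ff=\sum_\alpha\abs{v_\alpha},\qquad\omega_a(\ff)=\sup_{\abs w\le1}\sum_\alpha\abs{\gen{U_{x_\alpha,a}v_\alpha,w}}.
\]
The weak norm is at most the mass, and it bounds the norm of every subsum of $\sum_\alpha U_{x_\alpha,a}v_\alpha$.

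\begin{proposition}\label{prop:decomposition}
There is $C_0\ge1$ such that the following holds for every family $\ff$ and every $\tau\in(0,\frac12]$. There is a partition of $\sS$ into at most $\tau^{-C_0}$ intervals $Q$, and for each $Q$ a collection $\cD(Q)$ of at most $\tau^{-C_0}$ disjoint intervals of $\sA$, with two properties.
\begin{enumerate}
\item If $x,x'\in Q$ and $J\in\cD(Q)$, then $U_{x',a}^{-1}U_{x,a}$ does not depend on $a\in J$.
\item Call $Q$ \emph{active at $a$} if $a$ lies in a member of $\cD(Q)$. For every $a$, the terms of $\ff$ whose slope is not in an interval active at $a$ have weak norm at most $\tau\abs\ff$ at $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $\abs\ff=1$. Choose $K=\lceil(2C_2/\tau)^{200}\rceil$, where we may assume $C_2\ge1$. Put $n=K^2$ and $\sigma=\tau/(2n^2)$.

Let $\ff'$ be a subfamily that has mass at most $\sigma$ in every cell of $\cI_k$. We claim that fewer than $n$ cells of $\cJ_k$ contain an abscissa with $\omega_a(\ff')>\tau$. Otherwise choose $n$ such abscissas that are $k$-separated, and unit vectors $w_a$ realizing the weak norms. Draw $n$ terms of $\ff'$ independently, with probabilities proportional to $\abs{v_\alpha}$. Their slopes fail to be $k$-separated with probability at most $n^2\sigma/\abs{\ff'}$. Apply Lemma~\ref{lem:grid} to the normalized vectors and take expectations. This gives
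\[
\frac1n\sum_a\omega_a(\ff')\le\abs{\ff'}\Big(C_2K^{-1/200}+\frac{n^2\sigma}{\abs{\ff'}}\Big)\le\tau,
\]
a contradiction.

Now put $\ff_1=\ff$. As long as $\abs{\ff_j}>\sigma$, let $k_j$ be the least time such that $\ff_j$ has mass greater than $\sigma$ in some cell $I_j\in\cI_{k_j}$. Obtain $\ff_{j+1}$ by deleting the terms with slope in $I_j$. The process stops after at most $1/\sigma$ rounds, and the $k_j$ are nondecreasing. Let $D_j$ be the union of the cells of $\cJ_{k_j}$ that contain an abscissa with $\omega_a(\ff_j)>\tau$. It consists of at most $qn$ cells. This is trivial if $k_j=0$, and otherwise it follows from the claim at time $k_j-1$.

Cut $\sS$ at the endpoints of all the $I_j$. This gives at most $2/\sigma+1$ intervals $Q$. If $Q$ lies in no $I_j$, let $\cD(Q)$ be empty. Otherwise let $j$ be least with $Q\subset I_j$, and let $\cD(Q)$ consist of the cells of $\cJ_{k_j}$ contained in $D_1\cap\dots\cap D_j$. This intersection is a union of such cells. Property (1) is Lemma~\ref{lem:basic}(1).

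For (2), let $j$ be least with $a\notin D_j$. The terms in question are exactly those of $\ff_j$, and $\omega_a(\ff_j)\le\tau$. If there is no such $j$, they have mass at most $\sigma\le\tau$. Finally, $K$ and $1/\sigma$ are bounded by fixed powers of $1/\tau$.
\end{proof}

For the rest of the article we put
\[
\kappa=\frac1{400C_0}.
\]

\begin{lemma}\label{lem:signs}
Let $N$ be large. Let $\ff_1,\dots,\ff_N$ be families of total mass at most $\mu$, each of mass at most $N^{-1/4}\mu$. Write $S_i(a)$ for the sum of $U_{x,a}v$ over the terms $(x,v)$ of $\ff_i$. Then
\[
\proba\Big(\max_{a\in\sA}\Big\lvert\sum_i\eps_iS_i(a)\Big\rvert>N^{-12\kappa}\mu\Big)\le\exp(-N^{1/8}).
\]
\end{lemma}

\begin{proof}
Assume $\mu=1$. Apply Proposition~\ref{prop:decomposition} to the union of the families, with $\tau=N^{-12\kappa}/2$. Let $S_{i,Q}(a)$ be the part of $S_i(a)$ that comes from slopes in $Q$. For $J\in\cD(Q)$, property (1) shows that $\abs{\sum_i\eps_iS_{i,Q}(a)}$ does not depend on $a\in J$. Moreover $\sum_i\abs{S_{i,Q}(a)}^2\le N^{-1/4}$. By \eqref{eq:hoeffding}, this norm exceeds $\tau^{C_0+1}$ with probability at most $2\exp(-cN^{0.13})$, for a constant $c>0$. There are at most $\tau^{-2C_0}$ pairs $(Q,J)$. If the bound holds for all of them, then at every $a$ the active intervals contribute at most $\tau$ in total. The other terms contribute at most $\tau$ by property (2).
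\end{proof}

\section{A space of nontrivial type}\label{sec:space}

In this section we prove Theorem~\ref{thm:factor}. Define $r>1$ by $1/r=1-\kappa$.

\subsection{The norm}

For $z\colon\sS\to H$ and an interval $P\subset\sS$, put
\[
V_P(z)=\max\Big(\sum_Q\Big\lvert\sum_{x\in Q}z(x)\Big\rvert^r\Big)^{1/r},
\]
where the maximum is over the partitions of $P$ into intervals $Q$. Write $V=V_\sS$, and let $\abs z(P)=\sum_{x\in P}\abs{z(x)}$ be the mass of $z$ on $P$. We have $\norm{z|_P}_r\le V_P(z)\le\abs z(P)$. For disjoint intervals $P$ we have $\sum_PV_P(z)^r\le V(z)^r$. Conversely, if $z$ has sum zero on each member $P$ of a partition of $\sS$ into intervals, then
\begin{equation}\label{eq:zero}
V(z)\le2\Big(\sum_PV_P(z)^r\Big)^{1/r}.
\end{equation}
Indeed, the sum of $z$ over any interval reduces to its two end pieces.

An \emph{array} is a function $c\colon\sS\times\sA\to H$. We put
\[
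c^a(x)=U_{x,a}c(x,a),\qquad\norm c_V=\max_{a\in\sA}V(c^a).
\]
An \emph{atom} is an array that is constant on a set $\{x\}\times J$, where $J$ is an interval, and vanishes elsewhere.

Let $M$ and $n$ be integer powers of $2$. We define $\cG(M,n)$ as the set of arrays $c$ with $\norm c_V\le1$ that satisfy the following condition. There are at most $M$ disjoint intervals of $\sA$ such that $c$ vanishes outside them, and over each of them $c$ is a sum of at most $n$ atoms. So $\cG(M,n)=\{0\}$ if $M<1$ or $n<1$. Put
\[
\theta_1=\kappa/12,\qquad\theta_2=\theta_1/44.
\]
Let $\abs\cdot_{M,n}$ be the gauge, with values in $[0,\infty]$, of the convex hull of $M^{-\theta_2}n^{-\theta_1}\cG(M,n)$. We define $E_s$ as the space of arrays, with
\[
\norm c=\inf\Big\{\Big(\sum_{M,n\ge1}\abs{c_{M,n}}_{M,n}^2\Big)^{1/2}\Bigm|c=\sum_{M,n\ge1}c_{M,n}\text{ (a finite sum)}\Big\}.
\]
The Cauchy--Schwarz inequality gives $\norm c_V\le C\norm c$, where $C^2=\sum_{M,n\ge1}M^{-2\theta_2}n^{-2\theta_1}$. In particular $\norm\cdot$ is a norm.

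Let $\iota_xv$ be the atom with value $v$ on $\{x\}\times\sA$, and let $\rho_ac=\sum_xc^a(x)$. Then $\rho_a\iota_x=U_{x,a}$ and $\norm{\rho_a}\le C$. Also $\norm{\iota_x}\le1$, because $\iota_xv\in\cG(1,1)$ for a unit vector $v$. It remains to prove \eqref{eq:type}.

From now on $N$ is a power of $2$ that is large in terms of $C_0$, and $G=N^{10}$. We will use the following observation twice. Suppose that the gaps between consecutive elements of an interval carry nonnegative weights, of total at most $\Omega$, and let $\omega>0$. Then the interval can be cut into at most $\Omega/\omega+1$ subintervals, each containing gaps of total weight at most $\omega$. It suffices to cut whenever the running total exceeds $\omega$.

\subsection{Removing resonances at all scales}

The next lemma says that, after subtracting a few atoms, the variation of an array is controlled by its variation on short blocks.

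\begin{lemma}\label{lem:remove}
Let $m>G$ and $w=NG^{1/2}m^{-1/r}$. Let $\sS$ be partitioned into at most $\lceil m/G\rceil$ intervals $P$, called blocks. Let $b\colon\sS\to H$ satisfy $\norm b_r\le N$. Suppose that on each block $b$ has at most $G$ nonzero values and mass at most $Gw$. Regard $b$ as an array that does not depend on $a$. Then there is a sum $h$ of at most $4mG^{-3/4}$ atoms such that, for all $a$,
\[
V\big((b-h)^a\big)\le4N^{\kappa/4}\Big(\sum_PV_P(b^a)^r\Big)^{1/r}+N^{1-\kappa}.
\]
\end{lemma}

\begin{proof}
Put $g_1=G$, $g_{t+1}=g_t^2$ and $\tau_t=g_t^{-10\kappa}$, so that $\tau_t^{-C_0}=g_t^{1/40}$. Let $T\ge1$ be defined by $g_T\le m<g_{T+1}$. The given blocks are the \emph{$1$-blocks}. We obtain the $(t+1)$-blocks by grouping the $t$-blocks, $g_t$ consecutive ones at a time. For $t\le T$ there are at most $2m/g_t$ $t$-blocks. On each of them $b$ has at most $g_t$ nonzero values and mass at most $g_tw$. By H\"older's inequality,
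\begin{equation}\label{eq:holder}
\Big(\sum_{t\text{-blocks }P}\abs b(P)^r\Big)^{1/r}\le g_t^\kappa N.
\end{equation}

\emph{The construction.} We proceed in stages $t=1,\dots,T$. After stage $t$, each slope $x$ is \emph{alive} on a set of abscissas, which shrinks as $t$ grows. Initially this set is $\sA$. Let $b_t(x,a)$ be $b(x)$ if $x$ is alive at $a$ after stage $t$, and $0$ otherwise. Let $v_t$ be the maximum over $x$ of the number of gaps of $\sA$ at which the status of $x$ changes. So $v_0=0$.

At stage $t$ we treat each $t$-block $P$ separately. Cut $\sA$ into at most $v_{t-1}/\tau_t+1$ intervals $K$, such that the slopes of $P$ whose status changes inside $K$ have mass at most $\tau_t\abs b(P)$. For each $K$, let $Z$ be the set of slopes of $P$ that are alive throughout $K$. Apply Proposition~\ref{prop:decomposition} to the family $(x,b(x))_{x\in Z}$ with parameter $\tau_t$. For each $Q$ that meets $Z$ and each $J\in\cD(Q)$, we do two things.
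\begin{itemize}
\item We declare the slopes of $Q\cap Z$ dead on $J\cap K$.
\item We pick $x_Q\in Q\cap Z$ and create the atom on $\{x_Q\}\times(J\cap K)$ with value $\sum_{x\in Q\cap Z}U_{x_Q,a}^{-1}U_{x,a}b(x)$. This value does not depend on $a\in J$.
\end{itemize}
Let $h_t$ be the sum of the atoms created at stage $t$, and let $h=\sum_th_t$. For every $t$-block $P$ and every $a$ we then have
\begin{gather}
\sum_{x\in P}(b-h_1-\dots-h_t)^a(x)=\sum_{x\in P}b_t^a(x),\label{eq:sum}\\
\omega_a\big((x,b_t(x,a))_{x\in P}\big)\le2\tau_t\abs b(P).\label{eq:weak}
\end{gather}
The first formula holds by induction on $t$. In the second, the surviving slopes of $Z$ contribute at most $\tau_t\abs b(P)$, and so do the slopes whose status changes inside $K$.

\emph{The number of atoms.} Stage $t$ creates at most $u_t=(v_{t-1}/\tau_t+1)\tau_t^{-2C_0}$ atoms per $t$-block, and $v_t\le v_{t-1}+2u_t$. Since $3\tau_t^{-2C_0-1}\le g_t^{1/8}$, both $u_t$ and $v_t+1$ are at most $g_t^{1/8}(v_{t-1}+1)$. By induction they are at most $(g_1\cdots g_t)^{1/8}\le g_t^{1/4}$. So $h$ is a sum of at most $\sum_t2mg_t^{-3/4}\le4mG^{-3/4}$ atoms.

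\emph{The size of the atoms.} Fix $a$ and a $t$-block $P$. The atoms of $h_t^a$ in $P$ come from at most $g_t^{1/40}$ intervals $Q$. For $t=1$ we have $Z=P$, so their norms are norms of sums of $b^a$ over disjoint intervals. Since $G^{1/40}=N^{1/4}$,
\begin{equation}\label{eq:h1}
\abs{h_1^a}(P)\le N^{\kappa/4}V_P(b^a).
\end{equation}
For $t\ge2$, split each sum over $Q\cap Z$ according to the $(t-1)$-blocks $P'\subset P$. If $P'$ lies in a single $Q$, it contributes at most $2\tau_{t-1}\abs b(P')$, by \eqref{eq:weak} at stage $t-1$. There are at most $g_t^{1/40}$ other $P'$, and each contributes at most its mass. Hence
\begin{equation}\label{eq:ht}
\abs{h_t^a}(P)\le2\tau_{t-1}\abs b(P)+g_{t-1}^{21/20}w.
\end{equation}

\emph{The variation.} Keep $a$ fixed. Let $z_t\colon\sS\to H$ place the sum \eqref{eq:sum} of each $t$-block at one point of that block. By \eqref{eq:weak}, $\abs{z_t}(P)\le2\tau_t\abs b(P)$ for each $t$-block $P$. We have
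\[
(b-h)^a=(b^a-h_1^a-z_1)+\sum_{t=2}^T(z_{t-1}-h_t^a-z_t)+z_T.
\]
The $t$-th bracket has sum zero on every $t$-block, so \eqref{eq:zero} applies to it. By \eqref{eq:holder} and \eqref{eq:h1}, the first bracket has variation at most
\[
4N^{\kappa/4}\Big(\sum_PV_P(b^a)^r\Big)^{1/r}+4G^{-9\kappa}N.
\]
By \eqref{eq:ht}, the $t$-th bracket has mass at most $6\tau_{t-1}\abs b(P)+g_{t-1}^{21/20}w$ on a $t$-block $P$. So its variation is at most
\[
12\tau_{t-1}g_t^\kappa N+2(2m/g_t)^{1/r}g_{t-1}^{21/20}w\le12g_{t-1}^{-8\kappa}N+4g_{t-1}^{-0.4}N.
\]
Finally $V(z_T)\le2\tau_Tg_{T+1}^\kappa N=2g_T^{-8\kappa}N$. The error terms add up to $O(G^{-8\kappa}N)$, which is at most $N^{1-\kappa}$.
\end{proof}

\subsection{Random sums}

We now split a random sum into three parts. The first has small variation, the second has few atoms, and the third lives on few intervals of abscissas.

\begin{proposition}\label{prop:sums}
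Let $M,n\ge1$ and $c_1,\dots,c_N\in\cG(M,n)$. With probability at least $1-N^{-2}$, the array $c=\sum_i\eps_ic_i$ belongs to
\[
N^{1-\kappa/3}\,\cG(N^{22}M,N^2n)+2N\,\cG(N^{22}M,n/N)+N\,\cG(M/N^{100},Nn).
\]
\end{proposition}

\begin{proof}
Put $m=Nn$, and note that $\norm c_V\le N$.

\emph{Slabs.} Superposing the intervals of the $c_i$ gives at most $2NM$ disjoint intervals. Over each of them, the $c_i$ together consist of at most $m$ atoms. Cut each of these intervals into at most $2G^2+1$ pieces, so that at most $m/G^2$ atoms have an endpoint inside a piece. We call the pieces \emph{slabs}, and these atoms \emph{short}. There are at most $N^{22}M$ slabs, and all $c_i$ vanish outside them.

\emph{Blocks.} Fix a slab. Partition $\sS$ into at most $\lceil m/G\rceil$ intervals, called blocks, each containing at most $G$ slopes that carry an atom. Discard the blocks that contain a short atom. On the other blocks the $c_i$ do not depend on $a$ in the slab. For an interval $Q$ inside such a block, put $\mu(Q)=\sum_i\abs{c_i}(Q)$. Each $c_i^a$ has $\ell^r$-norm at most $1$, so H\"older's inequality gives
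\begin{equation}\label{eq:mu}
\Big(\sum_P\mu(P)^r\Big)^{1/r}\le(NG)^\kappa N^{1/r}=NG^\kappa.
\end{equation}
If $m\le G$, there is a single block and no short atom, and we discard nothing. If $m>G$, we also discard the blocks with $\mu(P)>NG^\kappa(G^{3/2}/m)^{1/r}$. There are at most $m/G^{3/2}$ of them. The remaining blocks have $\mu(P)\le Gw$, where $w$ is as in Lemma~\ref{lem:remove}.

Over the slab, let $b$ be the restriction of $c$ to the blocks that are kept. Atoms that are not short and have the same slope can be combined. So $c-b$ is a sum of at most $3mG^{-1/2}$ atoms over the slab.

\emph{Random signs on a block.} Let $Q$ be an interval in a kept block $P$. Call an index $i$ \emph{heavy} for $Q$ if $\abs{c_i}(Q)>N^{-1/4}\mu(Q)$. There are at most $N^{1/4}$ heavy indices. We treat them with H\"older's inequality and the other indices with Lemma~\ref{lem:signs}. Outside an event of probability $\exp(-N^{1/8})$, we get for all $a$ in the slab
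\[
\Big\lvert\sum_{x\in Q}b^a(x)\Big\rvert\le N^{\kappa/4}\Big(\sum_i\Big\lvert\sum_{x\in Q}c_i^a(x)\Big\rvert^r\Big)^{1/r}+N^{-12\kappa}\mu(Q).
\]
Call $P$ \emph{good} if this holds for all $Q\subset P$. There are at most $G^2$ essentially different $Q$, so $P$ is bad with probability at most $G^2\exp(-N^{1/8})$. For a good block, Minkowski's inequality gives
\[
V_P(b^a)\le N^{\kappa/4}\Big(\sum_iV_P(c_i^a)^r\Big)^{1/r}+N^{-12\kappa}\mu(P).
\]
For a bad block we only use $V_P(b^a)\le\mu(P)$.

Call the slab \emph{good} if $\sum_{P\text{ bad}}\mu(P)^r\le N^{-12\kappa r}\sum_P\mu(P)^r$, where both sums are over kept blocks. By Markov's inequality, a slab is bad with probability at most $\exp(-N^{1/9})$. For a good slab, \eqref{eq:mu} and $\norm{c_i}_V\le1$ give, for all $a$ in the slab,
\begin{equation}\label{eq:bottom}
\Big(\sum_PV_P(b^a)^r\Big)^{1/r}\le N^{\kappa/4+1/r}+2N^{1-2\kappa}\le3N^{1-3\kappa/4}.
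\end{equation}

\emph{The three parts.} We define arrays $c'$ and $c''$ over the good slabs, and let them vanish elsewhere. If $m\le G$, put $c'=c$ and $c''=0$. If $m>G$, apply Lemma~\ref{lem:remove} to $b$, restrict $h$ to the slab, and put $c'=b-h$ and $c''=c-c'$. In both cases \eqref{eq:bottom} gives
\[
\norm{c'}_V\le12N^{1-\kappa/2}+N^{1-\kappa}\le N^{1-\kappa/3},
\]
and hence $\norm{c''}_V\le2N$. Over each slab, $c'$ is a sum of at most $2m\le N^2n$ atoms, and $c''$ is a sum of at most $7mG^{-1/2}\le n/N$ atoms. These are the first two parts.

The third part is the restriction of $c$ to the bad slabs. The probability that there are more than $M/N^{100}$ bad slabs is at most $N^{122}\exp(-N^{1/9})\le N^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
We have to prove \eqref{eq:type} for $E_s$. Put $\beta=\kappa/24$. For $M,n\ge1$ define
\[
[c]_{M,n}=\inf\big(\abs{c'}_{N^{22}M,N^2n}+\abs{c''}_{N^{22}M,n/N}+\abs{c'''}_{M/N^{100},Nn}+\abs{c''''}_{M,n}\big),
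\]
where the infimum is over all decompositions $c=c'+c''+c'''+c''''$.

Let $c_i\in M^{-\theta_2}n^{-\theta_1}\cG(M,n)$. On the event of Proposition~\ref{prop:sums}, the quantity $[\sum_i\eps_ic_i]_{M,n}$ is at most
\[
N^{1-\kappa/3+22\theta_2+2\theta_1}+2N^{1+22\theta_2-\theta_1}+N^{1-100\theta_2+\theta_1}\le4N^{1-\beta}.
\]
It is always at most $N$. Hence $\E[\sum_i\eps_ic_i]_{M,n}^2\le17N^{2-2\beta}$. By convexity, this remains true whenever $\abs{c_i}_{M,n}\le1$ for all $i$.

For general $c_i$ put $\lambda^2=\frac1N\sum_i\abs{c_i}_{M,n}^2$. The terms with $\abs{c_i}_{M,n}>N^{\beta/2}\lambda$ have gauges summing to at most $N^{1-\beta/2}\lambda$. We apply the triangle inequality to these terms and the previous bound to the others. This gives
\[
\E\Big[\sum_i\eps_ic_i\Big]_{M,n}^2\le36N^{1-\beta}\sum_i\abs{c_i}_{M,n}^2.
\]
Each of the four index changes in the definition of $[\,\cdot\,]_{M,n}$ is injective. So any arrays $z_{M,n}$ satisfy $\norm{\sum z_{M,n}}\le4(\sum[z_{M,n}]_{M,n}^2)^{1/2}$. Now take $c_1,\dots,c_N\in E_s$, decompose each of them as in the definition of the norm, and sum the last inequality over $(M,n)$. We obtain
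\[
\E\Big\lVert\sum_i\eps_ic_i\Big\rVert^2\le576N^{1-\beta}\sum_i\norm{c_i}^2.
\]
For $N$ large, independently of $s$, this is \eqref{eq:type}.
\end{proof}

\begin{remark}
Like the spaces of \cite{James,PX}, the space $E=(\bigoplus_sE_s)_{\ell^2}$ is not superreflexive. Fix $a\in\sA$ and a unit vector $v\in H$. The averages of $\iota_xU_{x,a}^{-1}v$ over the cells of $\cI_s,\dots,\cI_0$ form a martingale of length $s$ in the unit ball of $E_s$, and all its increments have norm at least $(1-1/q)/C$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} A.~Amit and N.~Linial, \emph{Random graph coverings I: general theory and graph connectivity}, Combinatorica \textbf{22} (2002), 1--18.

\bibitem{BL} Y.~Bilu and N.~Linial, \emph{Lifts, discrepancy and nearly optimal spectral gap}, Combinatorica \textbf{26} (2006), 495--519.

\bibitem{Bou} J.~Bourgain, \emph{A Hausdorff--Young inequality for $B$-convex Banach spaces}, Pacific J. Math. \textbf{101} (1982), 255--262.

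\bibitem{James} R.~C.~James, \emph{Nonreflexive spaces of type $2$}, Israel J. Math. \textbf{30} (1978), 1--13.

\bibitem{La08} V.~Lafforgue, \emph{Un renforcement de la propri\'et\'e (T)}, Duke Math. J. \textbf{143} (2008), 559--602.

\bibitem{La09} V.~Lafforgue, \emph{Propri\'et\'e (T) renforc\'ee banachique et transformation de Fourier rapide}, J. Topol. Anal. \textbf{1} (2009), 191--206.

\bibitem{LSW} J.~L\'ecureux, M.~de la Salle and S.~Witzel, \emph{Strong property (T), weak amenability and $\ell^p$-cohomology in $\tilde A_2$-buildings}, Ann. Sci. \'Ec. Norm. Sup\'er. (2024); first version on arXiv, October 2020.

\bibitem{Liao} B.~Liao, \emph{Strong Banach property (T) for simple algebraic groups of higher rank}, J. Topol. Anal. \textbf{6} (2014), 75--105.

\bibitem{MP} B.~Maurey and G.~Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

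\bibitem{Pinelis} I.~Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. \textbf{22} (1994), 1679--1706.

\bibitem{PX} G.~Pisier and Q.~Xu, \emph{Random series in the real interpolation spaces between the spaces $v_p$}, in Geometrical aspects of functional analysis (1985/86), Lecture Notes in Math. 1267, Springer, 1987, 185--209.

\bibitem{Ronan} M.~A.~Ronan, \emph{A construction of buildings with no rank $3$ residues of spherical type}, in Buildings and the geometry of diagrams (Como, 1984), Lecture Notes in Math. 1181, Springer, 1986, 242--248.

\bibitem{dlS} M.~de la Salle, \emph{Strong property (T) for higher-rank lattices}, Acta Math. \textbf{223} (2019), 151--193.

\bibitem{Yao} J.~Yao, \emph{Strong Banach property $(T)$ for $\mathrm{SL}_3(\mathbb R)$}, arXiv:2611.30842 (2026).

\end{thebibliography}

\end{document}
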